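\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
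\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kinf}{K_\infty}
\newcommand{\Cinf}{\mathbb{C}_\infty}

\begin{document}

\title[Multiplicities of Hecke eigensystems]{On the multiplicities of Hecke eigensystems for Drinfeld cuspforms of arbitrary slope and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of elements of a global function field which are regular outside a fixed place. Let $\wp$ be a maximal ideal of $A$ and let $\frn$ be a nonzero ideal prime to $\wp$. We prove that, in every rank, the space of Drinfeld cuspforms of level $\frn\wp^r$ has a Hecke stable filtration whose graded pieces are explicit twists of the space of level $\frn\wp$. This gives an exact formula for the multiplicity of every Hecke eigensystem, with no condition on the slope. The case of rank two, $A=\bF_q[t]$ and finite slope is a theorem of Hattori. We also show that the filtration does not split in general, even on the finite slope part.
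\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ with constant field $\bF_q$, let $\infty$ be a place of $K$ and let $A$ be the ring of elements of $K$ regular outside $\infty$. Let $\Kinf$ be the completion of $K$ at $\infty$ and let $\Cinf$ be its completed algebraic closure. We write $\Pi$ for the set of maximal ideals of $A$. When $A=\bF_q[t]$, we identify nonzero ideals with their monic generators.

Fix $\wp\in\Pi$, a nonzero ideal $\frn$ prime to $\wp$, and integers $k\geq n\geq 2$ and $r\geq 1$. Put $\kappa=A/\wp$, choose an embedding $\kappa\subseteq\Cinf$, and put
\[
N=|\kappa|,\qquad \nu_r=\frac{N^{r-1}-1}{N-1}.
\]

For Drinfeld cuspforms of rank two over $\bF_q[t]$, Hattori \cite[Theorem 1.1]{Ha} proved that a Hecke eigensystem with nonzero $U_\wp$-eigenvalue occurs in $S_k(\Gamma_1(\frn\wp^r))$ exactly $N^{r-1}$ times as often as in $S_k(\Gamma_1(\frn\wp))$. His theorem grew out of the triviality of the Hecke action on ordinary forms of level $\Gamma_1(t^r)$ \cite{HaTriv}, and it has since been applied to the study of slopes \cite{HaHalf}. It describes only a small part of the space: the finite slope part has dimension $O(N^r)$, while the total dimension grows like $N^{2r}$. Here we determine the multiplicities of all eigensystems, and we do so for every $A$ and every rank.

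We need some notation. For a nonzero ideal $\frem$, let $S_k(\frem)$ be the space of adelic Drinfeld cuspforms of rank $n$, weight $k$ and level $\cK_1(\frem)$ (see \S\ref{SecHecke}). It carries commuting Hecke operators $T_{Q,i}$ for $Q\in\Pi$ and $1\leq i\leq n-1$. If $A=\bF_q[t]$, then $S_k(\frem)=S_k(\Gamma_1(\frem))$, where $\Gamma_1(\frem)\subseteq\SL_n(A)$ consists of the matrices which are upper unitriangular modulo $\frem$. If moreover $n=2$, then $T_{Q,1}$ is the operator $T_Q$ of \cite{Ha}, also written $U_Q$ when $Q\mid\frem$.

For a function $\lambda:\Pi\times\{1,\ldots,n-1\}\to\Cinf$, let $m_r(\lambda)$ be the dimension of the simultaneous generalized eigenspace in $S_k(\frn\wp^r)$ on which $T_{Q,i}$ has eigenvalue $\lambda(Q,i)$. We say that $\lambda$ has finite slope if $\lambda(\wp,i)\neq0$ for all $i$. Such functions are multiplied pointwise. For such a function $\rho$, the twist $S_k(\frn\wp)\otimes\rho$ is the space $S_k(\frn\wp)$ with the operators $\rho(Q,i)T_{Q,i}$.

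In \S\ref{SecHecke} we fix a ray class character of conductor dividing $\wp\infty$, whose values at chosen uniformizers are denoted by $\theta_Q$. For $A=\bF_q[t]$ we have $\theta_\wp=1$ and $\theta_Q=Q\bmod\wp$ for $Q\neq\wp$. For $1\leq b<a\leq n$, put
\[
\rho_{ab}(Q,i)=
\begin{cases}
0&\text{if $Q=\wp$ and $b\leq i<a$},\\
1&\text{otherwise, if $a<n$},\\
\theta_Q^{\,n-i}&\text{otherwise, if $a=n$}.
\end{cases}
\]
Let $\cE$ be the set of families $e=(e_{ab})_{b<a}$ of integers with $0\leq e_{ab}\leq N-1$. For $e\in\cE$, put $\rho^e=\prod\rho_{ab}^{e_{ab}}$ and let $\sigma(e)$ be the number of nonzero entries of $e$. We use the convention $0^0=1$.

\begin{thm}\label{ThmIntro}
\begin{enumerate}
\item (Theorem \ref{ThmFil}) The space $S_k(\frn\wp^r)$ has a filtration, stable under all the $T_{Q,i}$, whose graded pieces consist of
\[
N^{(n-1)(r-1)}\nu_r^{\sigma(e)}
\]
copies of $S_k(\frn\wp)\otimes\rho^e$ for each $e\in\cE$.
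\item (Corollary \ref{CorMult}) For every $\lambda$ we have
\[
m_r(\lambda)=N^{(n-1)(r-1)}\sum_{e\in\cE}\nu_r^{\sigma(e)}\sum_{\mu:\ \mu\rho^e=\lambda}m_1(\mu).
\]
In particular, $m_r(\lambda)=N^{(n-1)(r-1)}m_1(\lambda)$ if $\lambda$ has finite slope, and the set of all eigensystems appearing in $S_k(\frn\wp^r)$ is the same for every $r\geq2$.
\end{enumerate}
\end{thm}

Applying this to one prime at a time expresses the multiplicities at any level in terms of those at its radical. In the setting of \cite{Ha}, the formula takes the following shape. Its first line is Hattori's theorem.

\begin{cor}\label{CorIntro}
Let $n=2$ and $A=\bF_q[t]$, and write $\lambda_Q=\lambda(Q,1)$. For a character $\chi:\kappa^\times\to\Cinf^\times$, let $m'(\lambda,\chi)$ be the dimension of the simultaneous generalized eigenspace in $S_k(\Gamma_1(\frn\wp))$ on which $T_Q$ has eigenvalue $\chi(Q)\lambda_Q$ for all $Q\neq\wp$. Then
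\[
m_r(\lambda)=
\begin{cases}
N^{r-1}m_1(\lambda)&(\lambda_\wp\neq0),\\[1mm]
N^{r-1}\Bigl(m_1(\lambda)+\dfrac{N^{r-1}-1}{N-1}\displaystyle\sum_\chi m'(\lambda,\chi)\Bigr)&(\lambda_\wp=0).
\end{cases}
\]
\end{cor}

The strongest constancy one could hope for is that the filtration splits. The finite slope part would then be a direct sum of copies of that of level $\frn\wp$, as is the case for the ordinary part of level $\Gamma_1(t^r)$ \cite{HaTriv}. This turns out to be false.

\begin{thm}\label{ThmNonsplit}
Let $n=2$ and $A=\bF_q[t]$. Let $\frn'$ be nonconstant and prime to $\wp$, and let $\frn=Q\frn'$ with a prime $Q\nmid\frn'\wp$ satisfying $q^{\deg Q}>2N+1$.
\begin{enumerate}
\item There is $c>0$ such that, for every $r$, the operator $U_Q$ has a Jordan block of size at least $cr$ on the finite slope part of $S_k(\Gamma_1(\frn\wp^r))$.
\item Suppose that $p$ and $k$ are odd. For all but finitely many $Q$, there is an eigensystem $\lambda$ of finite slope whose eigenspace $E_r\subseteq S_k(\Gamma_1(\frn\wp^r))$ satisfies $\dim E_r<N^{r-1}\dim E_1$ for all large $r$.
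\end{enumerate}
\end{thm}

We now explain the proof of Theorem \ref{ThmIntro}. Hattori's argument rests on freeness over the group ring of a $p$-group of diamond operators. We use the whole level group at $\wp$ instead. It does not commute with the operators $T_{\wp,i}$, so we move the level into a coefficient module by Shapiro's lemma, in the manner of Ash--Stevens \cite{AS}. The main observation is that the Hecke monoid acts triangularly on the $\wp$-adic digits of the relevant coset space (Lemma \ref{LemDigits}). Hence the coefficient module is an iterated extension of characters, and each character produces a twist. Twists of Drinfeld eigenforms of rank two were constructed by Perkins \cite{Per}. A filtration of a similar kind is used by Truong \cite{Tru} to count residual eigensystems of abstract $p$-adic automorphic forms.

To pass from coefficient modules to cuspforms we need freeness over group rings in arbitrary rank (Proposition \ref{PropFree}). This was expected by Pink \cite[Introduction]{PinkRec}, who treated $t$-power levels over $\bF_q[t]$, and we include a full proof. It follows Teitelbaum's approach in rank two \cite{Tei}, with residues on the Bruhat--Tits building as in Schneider--Teitelbaum \cite{ST}. A description by residues in higher rank is anticipated in \cite{BGK,BV}. The comparison of the unstable complex with the Tits building goes back to Serre \cite{Se} and Quillen--Grayson \cite{Gra}. For principal congruence subgroups it is due to B\"ockle and Chinthalagiri Venkata \cite{BV}, who also propose relating the stable parts of apartments to modular symbols.

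Section \ref{SecRes} treats residues and the unstable complex. Hecke operators, coefficient modules and twists are introduced in \S\ref{SecHecke}, and freeness is proved in \S\ref{SecFree}. Theorem \ref{ThmIntro} and Corollary \ref{CorIntro} are proved in \S\ref{SecMult}, and Theorem \ref{ThmNonsplit} in \S\ref{SecNonsplit}.

\section{Drinfeld cuspforms and the Bruhat--Tits building}\label{SecRes}

Let $\cO_\infty$ be the valuation ring of $\Kinf$ and let $\pi$ be a uniformizer, with $\pi=1/t$ if $A=\bF_q[t]$. Put $q_\infty=|\pi|^{-1}$, $d=n-1$ and $\one=(1,\ldots,1)\in\bZ^n$.

\subsection{Cuspforms}
Let $V=K^n$ and $V_\infty=\Kinf^n$ be the spaces of row vectors. Let $\tilde\Omega$ be the set of column vectors $\omega\in\Cinf^n$ with $\Kinf$-linearly independent entries. Its slice $\omega_n=1$ is the Drinfeld domain $\Omega^n$, a smooth connected rigid analytic space. Let $\cH_k$ be the space of functions on $\tilde\Omega$ which are homogeneous of degree $-k$ and analytic on $\Omega^n$, with the topology of uniform convergence on affinoids. The group $\GL_n(\Kinf)$ acts on it by
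\[
(f|\gamma)(\omega)=\det(\gamma)^{k-1}f(\gamma\omega).
\]
We regard $v\in V_\infty$ as the function $\omega\mapsto v\omega$. For an ordered basis $v=(v_1,\ldots,v_n)$ of $V_\infty$ and $e\in\bZ^n$, put $v^{-e}=\prod v_i^{-e_i}$ and $|e|=\sum e_i$. We write $\det(v)$ for the determinant of the matrix with rows $v_i$.

\begin{lem}\label{LemDense}
The functions $v^{-e}$ with $|e|=k$ span a dense subspace of $\cH_k$.
\end{lem}
\begin{proof}
The space $\Omega^n$ is exhausted by affinoids defined by inequalities $|\ell/\ell'|\leq c$, where $\ell,\ell'$ run over a finite subset of $V_\infty$ \cite[\S1]{SS}. Thus the fractions $P/\prod\ell_j^{a_j}$, with $P$ a homogeneous polynomial and $\ell_j\in V_\infty$, are dense. If the forms in the denominator satisfy a relation $\ell_0=\sum_{j>0}c_j\ell_j$, multiply by a high power of $\sum_{j>0}c_j\ell_j/\ell_0=1$ and expand. Each resulting term has fewer distinct forms in its denominator. We may therefore assume that the $\ell_j$ are independent, complete them to a basis and expand $P$ in this basis.
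\end{proof}

By a congruence subgroup we mean a subgroup $\Gamma\subseteq\SL_n(K)$ containing a principal congruence subgroup $\Gamma(\fra)$ of $\SL_n(A)$ with finite index. We recall the definitions of \cite[\S\S4--6]{BBP}. Write $\omega=(\omega_1,\omega')$ with $\omega'\in\Omega^{n-1}$. For $f\in\cH_k^\Gamma$ and $\delta\in\GL_n(K)$, there is an expansion $f|\delta=\sum_j f_j(\omega')u^j$ with analytic coefficients. For fixed $\omega'$ it converges for small $u\neq0$, and $u\to0$ means that the distance from $\omega_1$ to $\Kinf^{n-1}\omega'$ tends to infinity. One calls $f$ a modular form if $f_j=0$ for all $j<0$ and all $\delta$, and a cuspform if also $f_0=0$. It is enough to test finitely many $\delta$, depending only on $\Gamma$. The space $S_k(\Gamma)$ of cuspforms is finite dimensional \cite[\S11]{BBP}, and $S_k(\Gamma')^\Gamma=S_k(\Gamma)$ for $\Gamma'\lhd\Gamma$.

For an $\cO_\infty$-lattice $\Lambda\subseteq V_\infty$ with basis $x$, put $|\sum c_ix_i|_\Lambda=\max|c_i|$ and
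\[
\mu(\Lambda)=\min_{0\neq v\in A^n}|v|_\Lambda,\qquad \vol(\Lambda)=|\det(x)|^{-1}.
\]
For a function $f$ on $\tilde\Omega$, let $|f|_\Lambda$ be the supremum of $|f(\omega)|$ over those $\omega$ which satisfy $|v\omega|=|v|_\Lambda$ for all $v\in V_\infty$.

\begin{lem}\label{LemGrowth}
For $f\in S_k(\Gamma)$ there is $\varepsilon$ with $0<\varepsilon\leq1$ such that
\[
\Phi(\Lambda)=|f|_\Lambda\,\mu(\Lambda)^{k-\varepsilon}\vol(\Lambda)^{\varepsilon/n}
\]
is bounded independently of $\Lambda$.
\end{lem}
\begin{proof}
We may assume $\Gamma=\Gamma(\fra)$ with $\fra\subseteq tA$ for a nonconstant $t\in A$. For nonzero $v\in t^{-1}A^n/A^n$, the Eisenstein series $E_v=\sum_{w\in v+A^n}w^{-1}$ is a modular form of weight one. These series are the reciprocals of the nonzero $t$-torsion points of the Drinfeld module $\phi$ with lattice $A^n\omega$ \cite[\S13 and (15.4)]{BBP}. Hence they vanish nowhere and $\phi_t(X)=tX\prod_v(1-E_vX)$. Clearly $|E_v|_\Lambda\leq|t|\mu(\Lambda)^{-1}$.

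By \cite[Theorem 10.9]{BBP}, the modular forms of weight $l$ are the sections of $\cL^l$ on the Satake compactification of $\Gamma\backslash\Omega^n$. This is a projective variety, and the ample sheaf $\cL$ is the dual Lie algebra of a generalized Drinfeld module extending $\phi$, all of whose fibers have positive rank \cite{PinkSat}. So the coefficients of $\phi_t$ of positive weight have no common zero there. It follows that the graded ring of modular forms is integral over the algebra generated by the $E_v$. A homogeneous integral equation now gives $|g|_\Lambda\leq C_g\mu(\Lambda)^{-l}$ for every modular form $g$ of weight $l$.

Let $h$ be the product of the $E_{v/t}$ over the $n$ standard basis vectors $v$. It is a sum of terms $w^{-\one}$, where the matrix $tw$ has entries in $A$ and is congruent to the identity modulo $t$. For such $w$ we have
\[
\prod_i|w_i|_\Lambda\geq|\det(w)|\vol(\Lambda)\geq|t|^{-n}\vol(\Lambda).
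\]
Hence $|h|_\Lambda\leq|t|^n\vol(\Lambda)^{-1}$.

Choose an integer $M\geq n$ which is at least the $u$-order of $h|\delta$ for each of the finitely many $\delta$ to be tested, and put $g=f^M/h$. The coefficients of negative index of $g|\delta$ vanish wherever the leading coefficient of $h|\delta$ does not, so they vanish identically. Thus $g$ is a modular form of weight $kM-n$. The bounds for $g$ and $h$ give the lemma with $\varepsilon=n/M$.
\end{proof}

\subsection{Residues}
Let $\cB$ be the Bruhat--Tits building of homothety classes of norms on $V_\infty$. It is a contractible, locally finite complex of dimension $d$, on which $\GL_n(\Kinf)$ acts from the right. An ordered basis $x$ determines an apartment $\bR^n/\bR\one$, whose point $a$ is the norm $\sum c_ix_i\mapsto\max|c_i|q_\infty^{a_i}$. We fix an orientation of $\bR^n/\bR\one$ and write $[x]$ for the fundamental cycle of this apartment. It is a locally finite $d$-cycle on $\cB$.

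Let $C(x)$ be the oriented chamber $a_1<\cdots<a_n<a_1+1$ of the apartment. The corresponding subset of $\tilde\Omega$ is
\[
\cD(x)=\{\omega\mid |x_1\omega|<\cdots<|x_n\omega|<q_\infty|x_1\omega|\}.
\]
On $\cD(x)$, any $f\in\cH_k$ has a Laurent expansion $\sum_{|e|=k}c_ex^{-e}$, and each $c_e$ depends continuously on $f$. For $f\in\cH_n$, put $\res_x(f)=\det(x)^{-1}c_{\one}$. By definition,
\begin{equation}\label{EqnEquiv}
\res_{x\gamma}(\det(\gamma)\,f\circ\gamma)=\res_x(f)\qquad(\gamma\in\GL_n(\Kinf)).
\end{equation}

\begin{lem}\label{LemWellDef}
The chain $\res_x(f)C(x)$ depends only on $f$ and on the unoriented chamber underlying $C(x)$.
\end{lem}
\begin{proof}
Two bases giving the same chamber are related by a sequence of the following operations and their inverses: multiplying an $x_i$ by a unit; the rotation $x\mapsto(x_2,\ldots,x_n,\pi^{-1}x_1)$; and replacing $x_i$ by $x_i+cx_j$, where $j\neq i$ and $|cx_j|<|x_i|$ on $\cD(x)$. The first changes nothing. The second multiplies both the residue and the orientation by $(-1)^{n-1}$. The third preserves the orientation and replaces $x^{-e}$ by
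\[
\sum_{l\geq0}\binom{-e_i}{l}c^l(x_j/x_i)^lx^{-e}.
\]
A term with $l>0$ can be a multiple of $x^{-\one}$ only if $e_i+l=1$, and then $\binom{-e_i}{l}=\binom{l-1}{l}=0$.
\end{proof}

Summing over all chambers, we obtain a locally finite $d$-chain $\Res(f)$.

\begin{lem}\label{LemMonomial}
Let $v$ be an ordered basis of $V_\infty$ and let $|e|=n$. Then $\Res(v^{-e})$ equals $\det(v)^{-1}[v]$ if $e=\one$, and is zero otherwise.
\end{lem}
\begin{proof}
Fix a chamber $C(x)$. If $e\neq\one$, choose $\gamma$ with $v_i\gamma=s_iv_i$ and $\prod s_i^{1-e_i}\neq1$, so close to the identity that $C(x\gamma)=C(x)$ as oriented chambers. Then (\ref{EqnEquiv}) and Lemma \ref{LemWellDef} give $\res_x(v^{-e})=0$.

Now fix $\omega\in\cD(x)$. For nonzero $w\in V_\infty$, let $\tau(w)$ be the unique index $i$ with $|w\omega|\in|\Kinf^\times|\,|x_i\omega|$. The coefficient $R'(v)$ of $C(x)$ in $[v]$ is the sign of $i\mapsto\tau(v_i)$ if this map is a permutation, and is zero otherwise. We must show that it equals $R(v)=\res_x(\det(v)v^{-\one})$. Both are unchanged by scaling the $v_i$, and both change sign under a transposition.

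If the $\tau(v_i)$ are distinct, we may assume $|v_i\omega|=|x_i\omega|$ for all $i$. Then $C(v)=C(x)$, and $R(v)=R'(v)=1$ by Lemma \ref{LemWellDef}. Otherwise we may assume that $w=v_1-v_2$ satisfies $|w\omega|<|v_1\omega|=|v_2\omega|$. Partial fractions give
\[
R(v)=R(v_1,w,v_3,\ldots,v_n)-R(v_2,w,v_3,\ldots,v_n).
\]
The quantity $\prod|v_i\omega|/|\det(v)|$ is smaller for the two bases on the right. It takes values in finitely many cosets of $q_\infty^{\bZ}$ and has a positive lower bound, so we may use induction on it. Since $\tau(v_1)=\tau(v_2)$, the two terms on the right are then equal, and $R(v)=0=R'(v)$.
\end{proof}

By Lemmas \ref{LemDense} and \ref{LemMonomial}, $\Res(f)$ is a cycle for every $f\in\cH_n$. Let $W$ be the dual of the space of homogeneous polynomials of degree $k-n$ in $\omega$ over $\Cinf$. For $f\in\cH_k$, the map $P\mapsto\Res(Pf)$ defines a locally finite $d$-cycle $\Res_k(f)$ with coefficients in $W$. By (\ref{EqnEquiv}), $\Res_k$ is $\SL_n(\Kinf)$-equivariant. If $|e|=k$ and all $e_i\geq1$, then Lemma \ref{LemMonomial} gives
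\begin{equation}\label{EqnResMon}
\Res_k(v^{-e})=[v]\otimes w_{v,e},
\end{equation}
where $(w_{v,e})_e$ is the basis of $W$ dual to $(\det(v)v^{e-\one})_e$.

\begin{lem}\label{LemIntegral}
Let $x$ be a basis of a lattice $\Lambda$, and let $\sum c_ex^{-e}$ be the expansion of $f\in\cH_k$ on $\cD(x)$.
\begin{enumerate}
\item We have $|c_e|\leq|f|_\Lambda$ for all $e$.
\item Suppose that $|f|_\Lambda=1$ and $f=P/\prod\ell_j$ with $P$ a polynomial and $\ell_j\in\Lambda\setminus\pi\Lambda$. Then $f$ has a nonzero reduction $\bar f$ over the residue field of $\Cinf$. The series $\sum\bar c_ex^{-e}$ is obtained by expanding $\bar f$ as a Laurent series in $x_1$, then each coefficient in $x_2$, and so on.
\end{enumerate}
\end{lem}
\begin{proof}
By density and scaling, we may assume that $f$ is as in (2). The reductions of the points used to define $|f|_\Lambda$ form the complement of finitely many hyperplanes. So $P$ has Gauss norm one in the variables $x_i$.

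Put $y_i=x_i/x_{i+1}$ for $i<n$ and $y_n=\pi x_n/x_1$. These have absolute value less than one on $\cD(x)$. Let $i$ be the largest index for which the coefficient $c$ of $x_i$ in $\ell_j$ is a unit. Then $\ell_j=cx_i(1+\eta)$, where $\eta\in\cO_\infty[y_1,\ldots,y_n]$ has no constant term. Hence $f$ is a Laurent monomial in $x$ times a power series in the $y_i$ with integral coefficients. This proves (1). Reducing the $c_e$ amounts to reducing this series and putting $y_n=0$, which gives (2).
\end{proof}

\begin{prop}\label{PropInj}
The map $\Res_k$ is injective on $S_k(\Gamma)$.
\end{prop}
\begin{proof}
Let $f\neq0$. With $\Phi$ as in Lemma \ref{LemGrowth}, choose $\Lambda$ with $\Phi(\Lambda)>q_\infty^{-\varepsilon/n}\sup\Phi$, and scale $f$ so that $|f|_\Lambda=1$. We claim that, for every basis $x$ of $\Lambda$,
\begin{equation}\label{EqnPartial}
|c_e|=1\quad\Longrightarrow\quad s_j:=e_1+\cdots+e_j<k\quad(1\leq j<n).
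\end{equation}
Let $\Lambda_j$ be the lattice with basis $(x_{j+1},\ldots,x_n,\pi^{-1}x_1,\ldots,\pi^{-1}x_j)$. This basis defines the same domain $\cD(x)$, so Lemma \ref{LemIntegral} (1) gives $|f|_{\Lambda_j}\geq q_\infty^{s_j}$. Moreover $\mu(\Lambda_j)\geq q_\infty^{-1}\mu(\Lambda)$ and $\vol(\Lambda_j)=q_\infty^{-j}\vol(\Lambda)$. Therefore
\[
\Phi(\Lambda_j)\geq q_\infty^{s_j-k+\varepsilon/n}\Phi(\Lambda),
\]
and the choice of $\Lambda$ forces $s_j<k$.

Choose a fraction $g$ as in Lemma \ref{LemIntegral} (2) with $|f-g|_\Lambda<1$. For every basis of $\Lambda$, the Laurent coefficients of $f$ and $g$ have the same reductions. The nonzero function $g_0=\bar g$ is homogeneous of negative degree. Hence it has a pole, of some order $e_1\geq1$, along a hyperplane $\bar x_1=0$ with $\bar x_1\in\Lambda/\pi\Lambda$. Let $g_1$ be the restriction of $\bar x_1^{e_1}g_0$ to this hyperplane.

Suppose that $j<n$ steps of this kind have produced a nonzero function $g_j$ on $\bar x_1=\cdots=\bar x_j=0$. Its degree is $s_j-k$, and its denominator is a product of linear forms from $\Lambda/\pi\Lambda$. Lift and complete $\bar x_1,\ldots,\bar x_j$ to a basis of $\Lambda$. By Lemma \ref{LemIntegral} (2), some unit coefficient of $f$ has an index beginning with $e_1,\ldots,e_j$. So $s_j<k$ by (\ref{EqnPartial}). Thus $g_j$ has a pole and we can continue.

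After $n$ steps we have a basis $x$ and an index $e$ with $c_e\neq0$ and all $e_i\geq1$. Then $x^{e-\one}$ is a polynomial and $\res_x(x^{e-\one}f)\neq0$.
\end{proof}

\subsection{The unstable complex}
Let $\Gamma$ be a congruence subgroup which is $p'$-torsion free, so that its finite subgroups are $p$-groups. The stabilizer $\Gamma_s$ of a simplex $s$ of $\cB$ is finite and fixes $s$ pointwise. We call $s$ stable if $\Gamma_s=1$. The remaining simplices form a subcomplex $\cB'$. Since $\Gamma$ has finite covolume in $\SL_n(\Kinf)$ \cite{Har}, the sum of $|\Gamma_s|^{-1}$ over the orbits of simplices converges. So there are finitely many stable orbits, and
\[
C_\bullet=C_\bullet(\cB,\cB';\Cinf)
\]
is a complex of free $\Cinf[\Gamma]$-modules of finite rank. The stable part of a chain is obtained by discarding the simplices of $\cB'$.

We use two facts from \cite[1.3 and Proposition 1.6]{Qui}. Maps of posets $\varphi\leq\psi$ are homotopic. A map of posets $\varphi:X\to Y$ is a homotopy equivalence if all $\varphi^{-1}(Y_{\leq y})$ are contractible, and likewise with either order reversed.

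\begin{lem}\label{LemApartments}
We have $H_i(C_\bullet)=0$ for $i\neq d$. For every $K$-basis $v$ of $V$, the stable part of $[v]$ is finite, and these chains span $H_d(C_\bullet)$.
\end{lem}
\begin{proof}
Let $\cT$ be the poset of nonzero proper subspaces of $V$. Consider the order-reversing maps
\[
\{\text{simplices of }\cB'\}\to\{\text{finite subgroups }1\neq G\subseteq\Gamma\}\to\cT
\]
given by $s\mapsto\Gamma_s$ and $G\mapsto V^G$. Here $V^G\neq0$ because $G$ is a $p$-group. The first map is a homotopy equivalence, since each $\cB^G$ is nonempty and convex.

For the second, fix $V'\in\cT$. The matrices acting trivially on $V'$ and $V/V'$ form an abelian group of exponent $p$, which contains an element $u\neq1$ of $\Gamma$. If $V^G\supseteq V'$, then $G$ normalizes this group, so $\langle G,u\rangle$ is finite. The inclusions $G\subseteq\langle G,u\rangle\supseteq\langle u\rangle$ contract the poset of such $G$. Hence the composite $\varphi(s)=V^{\Gamma_s}$ is a homotopy equivalence, and
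\[
H_i(C_\bullet)\simeq\tilde H_{i-1}(\cB',\Cinf)\simeq\tilde H_{i-1}(\cT,\Cinf).
\]
By the Solomon--Tits theorem \cite{Sol}, this vanishes for $i\neq d$. For $i=d$ it is spanned by the classes of the spheres $\cT(v)$, where $\cT(v)$ consists of the spans $V_I$ of $\{v_i\}_{i\in I}$ for the nonempty proper subsets $I\subset\{1,\ldots,n\}$.

Fix $v$. Choose a nonconstant $b\in A$ such that $\Gamma$ contains all the transvections $u_{ij}$ which send $v_j$ to $v_j+bv_i$ and fix the other basis vectors. Write $|b|=q_\infty^D$. Then $u_{ij}$ fixes the points $a$ of the apartment of $v$ with $a_j-a_i\geq D$. Let $\Sigma$ be the polytope $\max a_i-\min a_i\leq D$, which is a finite subcomplex. The complement of its interior in the apartment lies in $\cB'$. So the stable part of $[v]$ is finite, and its class corresponds to $\varphi_*[\partial\Sigma]$.

Normalize $a\in\partial\Sigma$ by $\min a_i=0$, and put $I(a)=\{j\mid a_j<D\}$. This is constant on open simplices, and $\psi(s)=V_{I(s)}$ is a map of posets from the simplices of $\partial\Sigma$ to $\cT(v)$. If $j\notin I(s)$, then $\Gamma_s$ contains some $u_{ij}$, whose fixed vectors have zero $v_j$-coordinate. Hence $\varphi\leq\psi$ on $\partial\Sigma$. The subcomplex where $I(a)\subseteq I$ is homeomorphic to $\{a\in[0,D]^I\mid\min a_i=0\}$, which is contractible. Thus $\psi:\partial\Sigma\to\cT(v)$ is a homotopy equivalence and $\varphi_*[\partial\Sigma]=\pm[\cT(v)]$.
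\end{proof}

\begin{lem}\label{LemUnique}
A locally finite $d$-cycle with coefficients in $W$ which is supported on $\cB'$ is zero.
\end{lem}
\begin{proof}
In this proof, cochains have finite support and coefficients in $\bF_p$. The cycles in question are the $\bF_p$-linear maps $H^d_c(\cB')\to W$, so it is enough to show $H_c^*(\cB')=0$.

We use the following standard argument of Smith theory. Let a group $Z$ of order $p$ act on a finite dimensional, locally finite complex $Y$, fixing pointwise each simplex that it stabilizes. If all $H^i_c(Y)$ are free over $\bF_p[Z]$, then $H^*_c(Y^Z)=0$. Indeed, Tate hypercohomology vanishes on $C_c^\bullet(Y)$ by assumption. It also vanishes on the kernel of the surjection $C_c^\bullet(Y)\to C_c^\bullet(Y^Z)$, which is a bounded complex of free modules. So it vanishes on $C_c^\bullet(Y^Z)$, where it equals $\hat H^*(Z,\bF_p)\otimes H_c^*(Y^Z)$.

By Borel--Serre \cite[\S\S2--3 and Th\'eor\`eme 5.6]{BS}, we have $H^i_c(\cB)=0$ for $i\neq d$, and $H^d_c(\cB)$ is the Steinberg representation of $\SL_n(\Kinf)$. Its restriction to the unipotent radical $U$ of a Borel subgroup is $C_c^\infty(U,\bF_p)$. A subgroup $Z$ of order $p$ lies in some $U$ and has an open and closed fundamental domain in it. So $H_c^d(\cB)$ is free over $\bF_p[Z]$, and $H^*_c(\cB^Z)=0$. Repeating the argument along a composition series, we obtain $H_c^*(\cB^G)=0$ for every finite subgroup $1\neq G\subseteq\Gamma$.

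Finally, $\cB'$ is covered by the subcomplexes $\cB^\gamma$ for $1\neq\gamma\in\Gamma$, and each simplex lies in finitely many of them. After ordering $\Gamma$, we get an exact sequence
\[
0\to C_c^\bullet(\cB')\to\bigoplus_{\gamma}C_c^\bullet(\cB^\gamma)\to\bigoplus_{\gamma<\gamma'}C_c^\bullet(\cB^\gamma\cap\cB^{\gamma'})\to\cdots.
\]
Every nonempty intersection is $\cB^G$ for a finite $G\neq1$. Hence all the terms after the first are acyclic, and so is the first.
\end{proof}

\section{Hecke operators and twists}\label{SecHecke}

Let $\bA_f$ be the ring of finite adeles of $K$. Put
\[
K^+=K^\times\cap\pi^{\bZ}(1+\pi\cO_\infty),\qquad \GL_n(K)^+=\{\gamma\in\GL_n(K)\mid\det\gamma\in K^+\}.
\]
The group $K^+$ has finite index in $K^\times$ and meets $\hat A^\times$ trivially. Let $\cS$ be the space of maps $F:\GL_n(\bA_f)\to\bigcup_\Gamma S_k(\Gamma)$ which are left invariant under some open subgroup and satisfy $F(g\gamma)=F(g)|\gamma$ for $\gamma\in\GL_n(K)^+$. The group $\GL_n(\bA_f)$ acts on $\cS$ from the right by $(F|h)(g)=F(hg)$. For a compact open subgroup $\cK$, evaluation gives a finite decomposition
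\begin{equation}\label{EqnAdelic}
\cS^{\cK}\simeq\bigoplus_{g\in\cK\backslash\GL_n(\bA_f)/\GL_n(K)^+}S_k(\Gamma_g),\qquad\Gamma_g=\GL_n(K)^+\cap g^{-1}\cK g.
\end{equation}
Each $\Gamma_g$ is a congruence subgroup of $\SL_n(K)$.

Let $\cK_1(\frem)\subseteq\GL_n(\hat A)$ consist of the matrices whose reduction modulo $\frem$ is upper triangular, with the first $n-1$ diagonal entries equal to one. Put $S_k(\frem)=\cS^{\cK_1(\frem)}$. Fix a uniformizer $\varpi_Q\in K_Q$ for each $Q\in\Pi$, with $\varpi_Q=Q$ if $A=\bF_q[t]$, and put
\[
\xi_{Q,i}=\diag(\underbrace{1,\ldots,1}_{i},\varpi_Q,\ldots,\varpi_Q)\in\GL_n(K_Q).
\]
Writing $\cK_1(\frem)\xi_{Q,i}\cK_1(\frem)=\coprod_\xi\cK_1(\frem)\xi$, we define $F|T_{Q,i}=\sum_\xi F|\xi$. As usual, these operators commute.

If $A=\bF_q[t]$, then $\bA_f^\times=K^+\times\hat A^\times$. By strong approximation, (\ref{EqnAdelic}) becomes $S_k(\frem)=S_k(\Gamma_1(\frem))$. For $n=2$, the global matrix $\diag(1,Q)$ lies in $\cK_1(\frem)\xi_{Q,1}$, so $T_{Q,1}$ is the operator $T_Q$ of \cite{Ha}.

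Write $\cK_1(\frn\wp^r)=\cK^\wp\times J_r$ with $J_r\subseteq\GL_n(A_\wp)$. Put $\varpi=\varpi_\wp$ and $\xi_i=\xi_{\wp,i}$, and identify $A_\wp$ with $\kappa[[\varpi]]$. A bar now denotes reduction modulo $\wp$. For every $r\geq1$, the Iwahori factorization gives
\begin{equation}\label{EqnCosets}
J_r\xi_iJ_r=\coprod_{\beta\in M_{i,n-i}(\kappa)}J_r\xi_iu_\beta,\qquad u_\beta=\begin{pmatrix}1_i&\beta\\0&1_{n-i}\end{pmatrix}.
\end{equation}
Let $\Delta$ be the monoid generated by $J_1$ and $\xi_1,\ldots,\xi_{n-1}$. Let $M$ be a finite dimensional right $\Cinf[\Delta]$-module on which an open subgroup of $J_1$ acts trivially. We put
\[
S(M)=(\cS^{\cK^\wp}\otimes M)^{J_1}.
\]
For $Q\neq\wp$, let $T_{Q,i}$ act on the first factor. Let $T_{\wp,i}$ act by $\sum_\beta\xi_iu_\beta$ through the diagonal action of $\Delta$. These operators are functorial in $M$.

Let $B\subseteq\GL_n(K_\wp)$ be the group of upper triangular matrices whose first $n-1$ diagonal entries lie in $\varpi^{\bZ}$, and put $J_\infty=B\cap J_1=\bigcap_rJ_r$. Let $Y$ be the set of lower triangular matrices $y\equiv1\bmod\varpi$ with $y_{nn}=1$. Gaussian elimination gives a unique factorization $J_1=YJ_\infty$, and the same holds modulo each power of $\varpi$. Thus
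\[
Y\simeq J_1B/B,\qquad Y_r:=(Y\bmod\varpi^r)\simeq J_1/J_r.
\]
Left multiplication by $\xi_i$ preserves $J_1B/B$ and acts on $Y$ by $y\mapsto\xi_iy\xi_i^{-1}$. This multiplies $y_{ab}$ by $\varpi$ if $b\leq i<a$, and leaves it unchanged otherwise. We obtain a left action $\delta*y$ of $\Delta$ on $Y$, which descends to $Y_r$. Let $M_r$ be the space of functions $Y_r\to\Cinf$, with the resulting right action.

\begin{lem}\label{LemShapiro}
There is a Hecke equivariant isomorphism $S(M_r)\simeq S_k(\frn\wp^r)$.
\end{lem}
\begin{proof}
An element of $S(M_r)$ is a map $\varphi:Y_r\to\cS^{\cK^\wp}$ with $\varphi(h*y)|h=\varphi(y)$ for $h\in J_1$. Since $Y_r=J_1/J_r$, the map $\varphi\mapsto\varphi(1)$ is a bijection onto $S_k(\frn\wp^r)$. It clearly commutes with $T_{Q,i}$ for $Q\neq\wp$. It commutes with $T_{\wp,i}$ by (\ref{EqnCosets}), since $\xi_iu_\beta\in B$ fixes $1\in Y_r$.
\end{proof}

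The group $\kappa^\times$ embeds in the finite quotient of $\bA_f^\times/K^+$ by the units congruent to one modulo $\wp$. Hence we may fix a character
\[
\theta:\bA_f^\times/K^+\to\Cinf^\times\quad\text{with}\quad\theta(a)=\bar a^{-1}\quad(a\in\hat A^\times).
\]
Put $\theta_Q=\theta(\varpi_Q)$. For $A=\bF_q[t]$, the triviality of $\theta$ on $Q\in K^+$ gives the values stated in the introduction.

\begin{lem}\label{LemTwist}
Let $\alpha:\Delta\to\Cinf$ be a multiplicative homomorphism with $\alpha(h)=(\det\bar h)^s$ for $h\in J_1$, viewed as a module of dimension one. Then $S(\alpha)\simeq S_k(\frn\wp)\otimes\rho$, where
\[
\rho(Q,i)=\theta_Q^{(n-i)s}\quad(Q\neq\wp),\qquad\rho(\wp,i)=\alpha(\xi_i)\theta_\wp^{(n-i)s}.
\]
\end{lem}
\begin{proof}
The space $S(\alpha)$ consists of the $F\in\cS^{\cK^\wp}$ with $F|h=\theta(\det h)^sF$ for $h\in J_1$. So $F\mapsto F'=(\theta\circ\det)^sF$ is a bijection from $S_k(\frn\wp)$ onto it. The assertion follows from $F'|\xi=\theta(\det\xi)^s(F|\xi)'$ and $\alpha(u_\beta)=1$.
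\end{proof}

\section{Freeness under the action of $p$-groups}\label{SecFree}

Let $\Gamma$ be a congruence subgroup. For a $K$-basis $v$ of $V$ and $e\in\bZ_{\geq1}^n$ with $|e|=k$, consider the Poincar\'e series
\[
\cP_\Gamma(v,e)=\sum_{\gamma\in\Gamma}(v\gamma)^{-e}.
\]

\begin{lem}\label{LemPoincare}
This series converges to an element of $S_k(\Gamma)$. If $\Gamma$ is $p'$-torsion free, then these series span $S_k(\Gamma)$.
\end{lem}
\begin{proof}
All the $v_i\gamma$ lie in one finitely generated $A$-submodule $L\subseteq V$, which is discrete in $V_\infty$. On an affinoid of $\Omega^n$, the norms $w\mapsto|w\omega|$ are uniformly equivalent to a fixed norm. Since $\gamma\mapsto v\gamma$ is injective, the terms tend uniformly to zero there.

Fix $\omega'$, and let $R$ be the distance from $\omega_1$ to $\Kinf^{n-1}\omega'$. There is $c>0$ such that a nonzero $w\in L$ satisfies $|w\omega|\geq cR$ if its first coordinate is nonzero, and $|w\omega|\geq c$ otherwise. Every basis contains a vector of the first kind, so the series tends to zero as $R\to\infty$. The same applies to its translate by any $\delta\in\GL_n(K)$, with $L\delta$ in place of $L$. Thus it is a cuspform.

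Now let $\Gamma$ be $p'$-torsion free. Since $\Gamma$ acts freely on the stable simplices with finitely many orbits, summation over $\Gamma$ identifies $(C_\bullet\otimes W)_\Gamma$ with the complex of $\Gamma$-invariant, locally finite chains of $(\cB,\cB')$ with coefficients in $W$. By Lemma \ref{LemApartments}, the sequence
\[
0\to H_d(C_\bullet)\to C_d\to\cdots\to C_0\to0
\]
is exact. It is split over $\Cinf[\Gamma]$ because the $C_i$ are free. Hence every $d$-cycle of $(C_\bullet\otimes W)_\Gamma$ comes from $H_d(C_\bullet)\otimes W$.

Apply this to the stable part of $\Res_k(f)$ for $f\in S_k(\Gamma)$. By Lemma \ref{LemApartments} and (\ref{EqnResMon}), there is a linear combination $f'$ of Poincar\'e series such that $\Res_k(f-f')$ has zero stable part. Lemma \ref{LemUnique} and Proposition \ref{PropInj} give $f=f'$.
\end{proof}

The following extends \cite[Proposition 4.2]{Ha}.

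\begin{prop}\label{PropFree}
Let $\Gamma'\lhd\Gamma$ be $p'$-torsion free congruence subgroups such that $G=\Gamma/\Gamma'$ is a $p$-group. Then $S_k(\Gamma')$ is a free $\Cinf[G]$-module.
\end{prop}
\begin{proof}
The trace $\sum_{g\in G}g$ sends $\cP_{\Gamma'}(v,e)$ to $\cP_\Gamma(v,e)$. By Lemma \ref{LemPoincare}, there are $f_1,\ldots,f_s\in S_k(\Gamma')$ whose traces form a basis of $S_k(\Gamma)$. They define a map $\Cinf[G]^s\to S_k(\Gamma')$ which is bijective on $G$-invariants. Every nonzero $\Cinf[G]$-module has nonzero invariants, so this map is injective. As $\Cinf[G]$ is self-injective, the image is a direct summand. A complement has no nonzero invariants, so it is zero.
\end{proof}

\begin{cor}\label{CorExact}
The functor $M\mapsto S(M)$ is exact.
\end{cor}
\begin{proof}
Given a short exact sequence of modules, choose an open normal subgroup $J'\subseteq J_1$ acting trivially on its terms. Put $\cK=\cK^\wp J_1$ and $\cK'=\cK^\wp J'$, and let $\Gamma_g$ and $\Gamma'_g$ be the corresponding groups in (\ref{EqnAdelic}). The group $\Gamma_g$ embeds in the pro-$p$ group $J_1\cap\SL_n(A_\wp)$. So it is $p'$-torsion free, and $\Gamma_g/\Gamma'_g$ is a $p$-subgroup of $J_1/J'$.

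The part of $\cS^{\cK'}$ supported on $\cK g\GL_n(K)^+$ is induced from the $\Gamma_g/\Gamma_g'$-module $S_k(\Gamma'_g)$. By Proposition \ref{PropFree}, $\cS^{\cK'}$ is projective over $\Cinf[J_1/J']$, and so is its tensor product with any module. Thus the given sequence splits after tensoring with $\cS^{\cK'}$, and remains exact after taking invariants.
\end{proof}

\section{Multiplicities of Hecke eigensystems}\label{SecMult}

For $y\in Y$, $a\geq b$ and $(a,b)\neq(n,n)$, write
\[
(y-1)_{ab}=\sum_{s\geq1}z_{abs}(y)\varpi^s,\qquad z_{abs}(y)\in\kappa.
\]
We call the functions $z_{abs}$ digits. We order them first by increasing $s$, then by decreasing $a-b$, and then in any way. The digits with $s<r$ identify $Y_r$ with a power of $\kappa$.

\begin{lem}\label{LemDigits}
There are multiplicative homomorphisms $\alpha_{ab}:\Delta\to\kappa$ such that, for every $\delta\in\Delta$, the difference
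\[
z_{abs}(\delta*y)-\alpha_{ab}(\delta)z_{abs}(y)
\]
depends only on the digits of $y$ preceding $z_{abs}$. They satisfy $\alpha_{aa}=1$ and, for $b<a$ and $h\in J_1$,
\[
\alpha_{ab}(h)=\begin{cases}1&(a<n),\\ \det\bar h&(a=n),\end{cases}
\qquad
\alpha_{ab}(\xi_i)=\begin{cases}0&(b\leq i<a),\\1&(\text{otherwise}).\end{cases}
\]
\end{lem}
\begin{proof}
Maps of this triangular form are closed under composition. Their multipliers are unique and multiply under composition. So it is enough to treat the generators of $\Delta$. The element $\xi_i$ replaces $z_{abs}$ by $z_{a,b,s-1}$ (by zero if $s=1$) when $b\leq i<a$, and preserves it otherwise.

Let $h\in J_1$, and let $y,y'\in Y$ have the same digits before $z_{abs}$. Write $hy=y_1c$ and $hy'=y_1'c'$ with $y_1,y_1'\in Y$ and $c,c'\in J_\infty$. Then $y_1=h*y$, $y_1'=h*y'$ and $\bar c=\bar h$. By uniqueness of the factorization modulo $\varpi^s$, there are matrices $X,X_1,C$ over $\kappa$ with
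\[
y'\equiv y+\varpi^sX,\quad y_1'\equiv y_1+\varpi^sX_1,\quad c'\equiv c+\varpi^sC\pmod{\varpi^{s+1}}.
\]
Comparing coefficients gives $X_1=\bar hX\bar h^{-1}-C\bar h^{-1}$. The matrix $C\bar h^{-1}$ is upper triangular and its first $n-1$ diagonal entries vanish. Hence
\[
(X_1)_{ab}=\sum_{a'\geq a,\ b'\leq b}\bar h_{aa'}X_{a'b'}(\bar h^{-1})_{b'b}.
\]
By assumption $X_{a'b'}=0$ if $a'-b'>a-b$. Thus $(X_1)_{ab}=\bar h_{aa}\bar h_{bb}^{-1}X_{ab}$. Since the diagonal of $\bar h$ is $(1,\ldots,1,\det\bar h)$, this proves the lemma.
\end{proof}

For $e\in\cE$, put $\alpha^e=\prod_{b<a}\alpha_{ab}^{e_{ab}}$ and $c_r(e)=N^{(n-1)(r-1)}\nu_r^{\sigma(e)}$.

\begin{prop}\label{PropFlag}
The $\Delta$-module $M_r$ has a filtration whose graded pieces consist of $c_r(e)$ copies of $\alpha^e$ for each $e\in\cE$.
\end{prop}
\begin{proof}
Let $z_1,\ldots,z_m$ be the digits with $s<r$ in the given order, and let $\alpha_1,\ldots,\alpha_m$ be their multipliers. The monomials $\prod z_l^{j_l}$ with $0\leq j_l\leq N-1$ form a basis of $M_r$. Order them lexicographically, with $j_m$ the most significant exponent. We claim that $\delta\in\Delta$ multiplies such a monomial by $\prod\alpha_l(\delta)^{j_l}$ modulo smaller monomials.

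By Lemma \ref{LemDigits}, $\delta$ preserves the space of functions of $z_1,\ldots,z_{m-1}$. It sends $z_m^{j_m}$ to $\alpha_m(\delta)^{j_m}z_m^{j_m}$ plus terms of lower degree in $z_m$ with coefficients in that space. The claim follows by induction on $m$. So the spans of initial segments of the basis form a $\Delta$-stable filtration.

It remains to count the characters. The $(n-1)(r-1)$ diagonal digits have trivial multiplier and contribute the factor $N^{(n-1)(r-1)}$. A position $(a,b)$ with $b<a$ has $r-1$ digits. It contributes $\alpha_{ab}^j$, where $j$ is the sum of their exponents. Exactly one choice gives $j=0$. For $j>0$, the character depends only on $j$ modulo $N-1$, since $\alpha_{ab}^N=\alpha_{ab}$. Letting the first nonzero exponent run through $1,\ldots,N-1$, we see that the $N^{r-1}-1$ nonzero choices are equally distributed among the residue classes. Each class therefore occurs $\nu_r$ times.
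\end{proof}

\begin{thm}\label{ThmFil}
The space $S_k(\frn\wp^r)$ has a Hecke stable filtration whose graded pieces consist of $c_r(e)$ copies of $S_k(\frn\wp)\otimes\rho^e$ for each $e\in\cE$.
\end{thm}
\begin{proof}
Apply the functor $S$ to the filtration of Proposition \ref{PropFlag}. By Lemma \ref{LemShapiro} and Corollary \ref{CorExact}, we obtain a filtration of $S_k(\frn\wp^r)$ with graded pieces $S(\alpha^e)$. Lemma \ref{LemDigits} and Lemma \ref{LemTwist}, with $s=\sum_be_{nb}$, give $S(\alpha^e)\simeq S_k(\frn\wp)\otimes\rho^e$.
\end{proof}

\begin{cor}\label{CorMult}
For every $\lambda$ we have
\[
m_r(\lambda)=\sum_{e\in\cE}c_r(e)\sum_{\mu:\ \mu\rho^e=\lambda}m_1(\mu).
\]
If $\lambda$ has finite slope, this equals $N^{(n-1)(r-1)}m_1(\lambda)$. For $r\geq2$, the eigensystems appearing in $S_k(\frn\wp^r)$ are exactly the $\mu\rho^e$ with $m_1(\mu)>0$ and $e\in\cE$.
\end{cor}
\begin{proof}
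Multiplicities are additive in exact sequences, so the formula follows from Theorem \ref{ThmFil}. If $e\neq0$, then $\rho^e(\wp,i)=0$ for some $i$. Hence only $e=0$ contributes in finite slope. For $r\geq2$, all the $c_r(e)$ are positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIntro}]
Here $\cE=\{0,\ldots,N-1\}$ and $\rho^e(Q,1)=(Q\bmod\wp)^e$. For $1\leq e\leq N-1$, these are all the characters of $\kappa^\times$, extended by zero at $\wp$. If $\lambda_\wp=0$, the equation $\mu\rho^e=\lambda$ for such $e$ imposes no condition on $\mu_\wp$. The inner sum in Corollary \ref{CorMult} is then $m'(\lambda,\chi)$ with $\chi(a)=a^{-e}$.
\end{proof}

\begin{rmk}
The space $S_2(\Gamma_1(t))$ of rank two is a line on which all Hecke operators act as the identity \cite{HaTriv}. Hence the eigensystems in $S_2(\Gamma_1(t^r))$ are the trivial one, with multiplicity $q^{r-1}$, and the systems $\lambda_Q=Q(0)^e$ for $1\leq e\leq q-1$, each with multiplicity $q^{r-1}(q^{r-1}-1)/(q-1)$. In particular, the bound $r\geq2$ in Corollary \ref{CorMult} is optimal.
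\end{rmk}

\section{Non-constancy of Hecke modules}\label{SecNonsplit}

In this section $n=2$ and $A=\bF_q[t]$. We use the definition of newforms by traces; compare Bandini--Valentino \cite{BaV}. For $Q\in\Pi$, consider the elements
\[
w=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\quad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad u_\beta=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\]
of $\GL_2(K_Q)$. Suppose that $F\in\cS$ is fixed by the upper triangular Iwahori subgroup at $Q$. Then so is $F|w$, and $\Tr F=F+\sum_{\beta\bmod Q}F|su_\beta$ is fixed by $\GL_2(A_Q)$. Since $ws=\diag(1,Q)$, we have
\begin{equation}\label{EqnTrace}
\Tr(F|w)=F|w+F|U_Q.
\end{equation}
If $F$ is fixed by $\GL_2(A_Q)$, then $\Tr F=F$ and $\Tr(F|w)=F|T_Q$. We call $F$ new at $Q$ if $\Tr F=\Tr(F|w)=0$. As $w^2$ is central, such forms are preserved by $w$, and $U_Q=-w$ on them.

\begin{proof}[Proof of Theorem \ref{ThmNonsplit}]
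Let $D_r$ and $D_r^0$ be the finite slope parts of
\[
S_k(\Gamma_0(Q)\cap\Gamma_1(\frn'\wp^r))\quad\text{and}\quad S_k(\Gamma_1(\frn'\wp^r)),
\]
respectively. Since $|(A/Q)^\times|$ is prime to $p$, the space $D_r$ is a direct summand of $S_k(\Gamma_1(\frn\wp^r))$ for the Hecke and diamond operators. Let $\Theta_r=1+\wp(A/\wp^r)$ act by diamond operators. By \cite[Lemmas 3.1, 3.2 and Proposition 4.2]{Ha}, $D_r$ and $D_r^0$ are free over $\Cinf[\Theta_r]$, with invariants $D_1$ and $D_1^0$. Put $a=\dim D_1$ and $b=\dim D_1^0$. The $Q$-new subspace $D_r^{\mathrm{new}}\subseteq D_r$ is the kernel of a map to $D_r^0\oplus D_r^0$, so
\[
\dim D_r^{\mathrm{new}}\geq(a-2b)N^{r-1}.
\]

We first check that $a>2b$. For a $p'$-torsion free congruence subgroup $\Gamma\subseteq\SL_2(A)$, we have $\dim S_k(\Gamma)=(k-1)[\SL_2(A):\Gamma]/(q^2-1)$ by \cite{Tei} and \cite[Ch.~II, \S2.9]{Se}. Put $d_0=\dim S_k(\Gamma_1(\frn'))>0$. Then $b\leq(N^2-1)d_0$. The $\wp$-new subspace of $S_k(\Gamma_0(Q\wp)\cap\Gamma_1(\frn'))$ lies in $D_1$, as $U_\wp$ is invertible on it. Counting its dimension as a kernel gives
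\[
a\geq(N-1)(q^{\deg Q}+1)d_0>2(N^2-1)d_0\geq2b.
\]

The global scalar matrix $Q$ acts on $\cS$ by $Q^{k-2}$. Hence $w^2=Q^{k-2}\langle Q\rangle$ on $D_r$, where $\langle Q\rangle$ is the diamond operator modulo $\frn'\wp^r$. Put $l=|(A/\frn'\wp)^\times|$, and let $\gamma$ be the image of $Q^l$ in $\Theta_r$. Then
\begin{equation}\label{EqnAL}
(Q^{2-k}U_Q^2)^l=\gamma\quad\text{on }D_r^{\mathrm{new}}.
\end{equation}
The order $o_r$ of $\gamma$ is a power of $p$, so $\wp^r$ divides $(Q^l-1)^{o_r}$. Thus $o_r\geq r/v$, where $v$ is the $\wp$-adic valuation of $Q^l-1$.

(1) Let $j$ be the largest size of a Jordan block of $U_Q$ on $D_r$. Since $\gamma$ is unipotent, (\ref{EqnAL}) shows that $(\gamma-1)^j$ kills $D_r^{\mathrm{new}}$. Since $D_r$ is free over the group ring of the cyclic group generated by $\gamma$, the kernel of $(\gamma-1)^j$ on $D_r$ has dimension at most $jaN^{r-1}/o_r$. Hence
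\[
j\geq\frac{a-2b}{a}\,o_r\geq\frac{a-2b}{av}\,r.
\]

(2) Take an eigenform in the nonzero Hecke stable space $D_1^{\mathrm{new}}$, with eigensystem $\lambda$. By (\ref{EqnAL}), we have $\lambda_Q^{2l}=Q^{(k-2)l}$. As $k$ is odd, any finite extension of $K$ containing $\lambda_Q$ has even ramification indices above $Q$. On the other hand, $S_k(\Gamma_1(\frn'\wp))$ has a Hecke stable $K$-structure \cite[Proposition 2.2]{HaFam}. So all its Hecke eigenvalues lie in one finite extension of $K$, independent of $Q$. Outside finitely many primes, the ramification indices of this extension are powers of the odd prime $p$. After excluding finitely many $Q$, the number $\lambda_Q$ is therefore not an eigenvalue of $T_Q$ on $D_1^0$. By Corollary \ref{CorMult}, it is not one on $D_r^0$ either.

Let $F\in E_r\cap D_r$ and put $G=\Tr(F|w)\in D_r^0$. By (\ref{EqnTrace}), $G=F|w+\lambda_QF$. Applying $\Tr$ gives $G=G+\lambda_Q\Tr F$, so $\Tr F=0$. Hence
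\[
G|T_Q=\Tr(G|w)=(\Tr F)|w^2+\lambda_QG=\lambda_QG,
\]
which forces $G=0$. Thus $F$ is new at $Q$. By (\ref{EqnAL}) it is an eigenvector of the unipotent operator $\gamma$, so $\gamma$ fixes it.

For $r>v$ we have $\gamma\neq1$. Then the nonzero direct summand $E_r\cap D_r$ of $E_r$ is not free over the local ring $\Cinf[\Theta_r]$, and so $E_r$ is not free. We have $E_r^{\Theta_r}=E_1$ by \cite[Lemma 3.2]{Ha}, so the injective hull of $E_r$ is free of rank $\dim E_1$. As $E_r$ is a proper submodule of its injective hull, $\dim E_r<N^{r-1}\dim E_1$.
\end{proof}

\begin{rmk}
A twist by $\rho^e$ multiplies $U_Q$ by a nonzero scalar, and so preserves the sizes of its Jordan blocks. In the situation of Theorem \ref{ThmNonsplit} (1), it follows that $S_k(\Gamma_1(\frn\wp^r))$ is not isomorphic to the direct sum of the graded pieces in Theorem \ref{ThmFil} once $r$ is large. This holds for every $q$, $\wp$ and $k\geq2$.
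\end{rmk}

\end{document}
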